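# The exact order of the distortion between two random samples of an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be independent samples of $n$ uniform points in $[0,1]$, and let $c(X,Y)$ be the least distortion of a bijection between them. Benjamini, Braverman, Tzalik and Zakharov proved that $c(X,Y)=n^{2/3}$ up to polylogarithmic factors. We remove these factors from both bounds. More precisely, with high probability $c(X,Y)$ is within an absolute constant factor of an explicit statistic of the gaps, whose limit law we compute. This also determines the order of the upper tail of $n^{-2/3}c(X,Y)$ and of the logarithm of its lower tail.

## 1. Results

For $n$-point sets $X,Y\subset\mathbb R$ and a bijection $f:X\to Y$, put
$$\operatorname{dist}(f)=\operatorname{Lip}(f)\operatorname{Lip}(f^{-1}),\qquad c(X,Y)=\min_f\operatorname{dist}(f).$$
Let $X=\{x_1<\dots<x_n\}$ and $Y=\{y_1<\dots<y_n\}$ be independent uniform samples from $[0,1]$. "Whp" means with probability tending to $1$ as $n\to\infty$.

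**Previous work.** The best known bounds are due to Benjamini, Braverman, Tzalik and Zakharov [1]: whp,
$$\Omega\big(n^{2/3}/\log^4 n\big)\le c(X,Y)\le n^{2/3}(\log n)^{O(1)}.$$
They identified two competing obstructions. Very short gaps must travel far to find comparably short gaps, while large displacement forces large distortion. The second obstruction is a finite version of a theorem of Benjamini and Shamov [2] on bijections of $\mathbb Z$. The upper bound in [1] uses oscillating permutations. We build on all of these ideas.

**New results.** Write $g_i=x_{i+1}-x_i$ and $g'_j=y_{j+1}-y_j$. For $t\ge0$ put
$$\Phi^+(t)=\max_i\min_{|j-i|\le t}\frac{g'_j}{g_i},\qquad \Psi^+(t)=\max_j\min_{|i-j|\le t}\frac{g_i}{g'_j}.$$
Define $\Phi^-,\Psi^-$ in the same way after reflecting $Y$, that is, with $g'_{n-j}$ in place of $g'_j$. These functions are nonincreasing and right-continuous. Set
$$\Lambda^\pm=\min\{t:\Phi^\pm(t)\Psi^\pm(t)\le t\},\qquad \Lambda=\min\{\Lambda^+,\Lambda^-\}.$$

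Let $(\xi_1^+,\xi_1^-)$ and $(\xi_2^+,\xi_2^-)$ be independent pairs, each with law
$$\mathbb P(\xi^+>s,\ \xi^->t)=\exp\Big(-s-t+\frac{st}{s+t}\Big)\qquad(s,t>0).\tag{1}$$

**Theorem 1.** There is an absolute constant $C$ such that whp
$$\Lambda/C\le c(X,Y)\le C\Lambda .$$
Moreover, $n^{-2/3}\Lambda$ converges in distribution to
$$W=\big(4\max\{\xi_1^+\xi_2^+,\ \xi_1^-\xi_2^-\}\big)^{-1/3}.$$

**Corollary 2.** Let $V=(\xi\xi')^{-1/3}$, where $\xi,\xi'$ are independent $\operatorname{Exp}(1)$ variables. For an absolute constant $C$ and every $t>0$, all limit points of $\mathbb P(c(X,Y)>tn^{2/3})$ lie between $\mathbb P(V>Ct)$ and $\mathbb P(V>t/C)$. In particular:

1. For a deterministic sequence $\omega_n>0$, each of the inequalities
$$n^{2/3}/\omega_n\le c(X,Y)\le \omega_n\,n^{2/3}$$
holds whp if and only if $\omega_n\to\infty$.
2. The limit points of $\mathbb P(c(X,Y)>tn^{2/3})$ are $\Theta(t^{-3}\log t)$ as $t\to\infty$.
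3. The limit points of $\mathbb P(c(X,Y)\le tn^{2/3})$ are $\exp(-\Theta(t^{-3/2}))$ as $t\to0$.

Thus the bounds in item 1 are the best possible deterministic bounds that hold whp. Also, $\Lambda$ is computable in polynomial time, so whp it gives a constant-factor approximation of $c(X,Y)$. In the worst case, approximation within large factors is NP-hard [3]. We do not prove that $n^{-2/3}c(X,Y)$ itself converges in distribution.

The lower bound rests on an area estimate that replaces the largest gap by the mean square gap (Section 3). For the upper bound, we build oscillations from cells of bounded *average* size, found by stopping times, and we prescribe the two Lipschitz constants separately (Sections 4 and 5).

## 2. Conventions and the law of $\Lambda$

Both $c(X,Y)$ and $\Lambda$ are unchanged when either sample is rescaled. By the exponential representation of uniform spacings [4], used also in [1], we may assume that all $g_i,g'_j$ are independent $\operatorname{Exp}(1)$ variables.

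We call $X$ and $Y$ the two *sides*, and identify points with their indices. Gap $i$ lies between indices $i$ and $i+1$. *Distance* refers to differences of indices, and *length* to the Euclidean metric. By the triangle inequality, a Lipschitz bound need only be checked on consecutive points.

The constants $C$, $\kappa>0$ and those in $O(\cdot)$ are absolute and may change from line to line. Throughout, $n$ is large, and
$$K=n^{1/3},\qquad L=\lceil\log^2n\rceil .$$

**Lemma 3.** Whp, on both sides:

- (a) Every gap has length at most $3\log n$.
- (b) Any $\ell\ge L$ consecutive gaps have total length in $[\ell/2,2\ell]$. They include a gap of length at least $1$ and a gap of length at most $L/\ell$.
- (c) The average of $(1+g)^2$ over any $\ell\ge L^4$ consecutive gaps $g$ is at most $6$.

*Proof.* Part (a) is a union bound. For a given interval, (b) fails with probability $O(e^{-\kappa L})$. For (c), note that $\mathbb E(1+g)^2=5$. After truncating the gaps at $3\log n$, Hoeffding's inequality gives failure probability at most $e^{-\kappa\ell/L^2}$. Sum over all intervals. ∎

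**Lemma 4.** Fix $t>0$ and let $T=tn^{2/3}$. Then
$$\frac n{2T}\Big(\frac1{\Phi^+(T)},\frac1{\Phi^-(T)},\frac1{\Psi^+(T)},\frac1{\Psi^-(T)}\Big)\ \Rightarrow\ (\xi_1^+,\xi_1^-,\xi_2^+,\xi_2^-).$$

*Proof.* The first coordinate is $\min_i ng_i/(2T\mu_i)$, where $\mu_i=\min_{|j-i|\le T}g'_j$. Each $\mu_i$ is a minimum of at least $T$ exponentials. So the expected number of $i$ with $ng_i>u$ and $ng_i/(2T\mu_i)\le s$ is at most $\int_u^\infty e^{-x/(2s)}dx$, which tends to $0$ as $u\to\infty$. The other coordinates behave in the same way. It therefore suffices to restrict the outer minima to the $k$ shortest gaps on each side, and let first $n$ and then $k$ tend to infinity.

Multiplied by $n$, these gaps converge to the first $k$ points of two independent unit-rate Poisson processes on $(0,\infty)$. Their positions are uniform. Whp the $4k$ search windows avoid the ends, avoid these gaps, and are disjoint on each side.

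Given the positions and lengths of the $k$ shortest gaps on a side, the other gaps exceed the $k$th shortest by independent exponentials. Since $T/n\to0$, the window minima multiplied by $2T$ converge to independent $\operatorname{Exp}(1)$ variables, independent of the Poisson processes.

The limit thus consists of two independent pairs of the form
$$\xi^\pm=\min_k\Gamma_k/\zeta_k^\pm,$$
where $(\Gamma_k)$ is a unit-rate Poisson process with independent $\operatorname{Exp}(1)$ marks $\zeta_k^\pm$. Finally, $\mathbb P(\xi^+>s,\xi^->s')=\exp(-\mathbb E\max\{s\zeta^+,s'\zeta^-\})$, which is (1). ∎

We have $\Lambda^\pm\le T$ if and only if $\Phi^\pm(T)\Psi^\pm(T)\le T$. Hence
$$n^{-2/3}\Lambda^\pm\Rightarrow(4\xi_1^\pm\xi_2^\pm)^{-1/3},\qquad n^{-2/3}\Lambda\Rightarrow W.\tag{2}$$

*Proof of Corollary 2 from Theorem 1.* Each $\xi^\pm$ is $\operatorname{Exp}(1)$. Also, $\max\{\xi^+,\xi^-\}\le\min_k\Gamma_k/\min\{\zeta_k^+,\zeta_k^-\}$, which is exponential with mean $2$. So $W$ lies stochastically between $16^{-1/3}V$ and $4^{-1/3}V$. This gives the first assertion. Items 1–3 follow from
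$$\mathbb P(\xi\xi'\le z)=\int_0^\infty(1-e^{-z/x})e^{-x}dx\sim z\log(1/z)\quad(z\to0)$$
and from $e^{-2\sqrt z}\le\mathbb P(\xi\xi'>z)\le2e^{-\sqrt z}$. ∎

## 3. The lower bound

For a permutation $\pi$ of $[n]$, let $\operatorname{disp}(\pi)$ be the smaller of its $\ell^\infty$ distances to the identity and to the reversal. The following is [1, Lemma A.6]; we repeat its short proof.

**Lemma 5.** Let $k=\operatorname{Lip}(\pi^{-1})$ and $\delta=\max_{1\le p\le n-k}\operatorname{diam}\pi([p,p+k])$. Then $\operatorname{disp}(\pi)\le2\delta$.

*Proof.* For $a\le b\le c$, the preimages of the values between $\pi(a)$ and $\pi(c)$ pass within $k$ of $b$. So $\pi(b)$ is within $\delta$ of one of these values. After a reflection, assume $\pi(1)<\pi(n)$. Then $\pi(1)\le\delta+1$, and hence $\pi(b)\le\pi(c)+2\delta$ whenever $b\le c$. For each $i$, some $b\le i$ has $\pi(b)\ge i$, and some $c\ge i$ has $\pi(c)\le i$. Thus $|\pi(i)-i|\le2\delta$. ∎

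**Lemma 6 (mean-square rigidity).** Let $A,B\ge M\ge1$ and $e_i,e'_j\in[1,M]$. Suppose that, for all $i,j\in[n-1]$,
$$|\pi(i+1)-\pi(i)|\le Ae_i,\qquad|\pi^{-1}(j+1)-\pi^{-1}(j)|\le Be'_j.$$
Suppose also that the averages of $e_i^2$ and of $(e'_j)^2$ over every interval of at least $AB$ indices are at most $Q$, where $Q\ge1$. Then $\operatorname{disp}(\pi)\le CQAB$.

*Proof.* Choose $I_0=[p,p+k]$ attaining the maximum in Lemma 5, so that $k\le BM$. Let $J$ be the smallest integer interval containing $\pi(I_0)$, and put $h=|J|\ge\operatorname{disp}(\pi)/2$. We may assume $h>AB+1$. The smallest integer interval $I$ containing $\pi^{-1}(J)$ satisfies
$$h\le|I|\le h+2\operatorname{disp}(\pi)\le5h.$$
Let $F(u,v)$ be the area of
$$\Omega(u,v)=\bigcup_{y\in J}\,[\pi^{-1}(y)-Bu,\ \pi^{-1}(y)+Bu]\times[y-Av,\ y+Av].$$
Let $U$ be the power of $2$ in $[2M,4M)$. We estimate $F(U,U)$ in two ways.

*From below.* For $y\in J$, there is $y'\in\pi(I_0)$ with $|y-y'|\le AM$. As $z$ runs from $y'$ to $y$, the index $\pi^{-1}(z)$ starts within $BM$ of $p$ and moves to $\pi^{-1}(y)$ in steps of at most $BM$. So every horizontal section of $\Omega(U,U)$ at height within $1/2$ of $y$ contains the segment from $p$ to $\pi^{-1}(y)$. Therefore
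$$F(U,U)\ge\sum_{y\in J}|\pi^{-1}(y)-p|\ge(h^2-1)/4.\tag{3}$$

*From above.* Let $\nu(t)$ count the gaps $i$ inside $I$ with $e_i>t$. Define $\nu'(t)$ likewise for $J$ and $e'_j$.

Consider the vertical section of $\Omega(u,v)$ at abscissa $s$. Split $I\cap[s-Bu,s+Bu]$ at the gaps with $e_i>2v$. On each resulting run, $\pi$ takes steps of at most $2Av$. Its values on the run, listed in increasing order, therefore have consecutive differences at most $2Av$. The same is true of those values that lie in $J$. So each run contributes a connected or empty set to the section.

The number of components of the section, integrated over $s$, is thus at most $5h+2Bu+2Bu\,\nu(2v)$. Doubling $v$ lengthens each component by $2Av$. Hence
$$F(u,2v)-F(u,v)\le10Avh+4ABuv\,(1+\nu(2v)).$$
Horizontal sections similarly give
$$F(2u,v)-F(u,v)\le2Buh+4ABuv\,(1+\nu'(2u)).$$
Apply these along $(u,u)\to(u,2u)\to(2u,2u)$ for $u=1,2,4,\dots,U/2$. We have $F(1,1)\le4ABh$ and
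$$\sum_uu^2\nu(2u)\le\sum_{i\text{ inside }I}e_i^2\le5Qh,$$
and likewise for $\nu'$. Since $M\le A,B$ and $M^2\le h$, we obtain
$$F(U,U)\le C\big(QABh+(A+B)Mh+ABM^2\big)\le CQABh.$$
Together with (3), this gives $h\le CQAB$. ∎

*Proof that $\Lambda\le C\,c(X,Y)$ whp.* Assume the conclusions of Lemma 3. By (2), whp $\Lambda\le n^{0.7}$. Also, whp
$$\Phi^\pm(n^{0.8}),\ \Psi^\pm(n^{0.8})\ge n^{0.1}.\tag{4}$$
Indeed, the shortest gap on one side has length $O(L/n)$. By independence, whp all $O(n^{0.8})$ gaps in its search windows have length at least $n^{-0.8}/L$.

Let $f(x_i)=y_{\pi(i)}$ be a bijection and let $\Delta=\operatorname{disp}(\pi)$. We may assume $\operatorname{dist}(f)\le n^{0.7}$. If $\pi$ is within $\Delta$ of the identity, some gap $j$ with $|j-i|\le\Delta$ separates $\pi(i)$ from $\pi(i+1)$. The reversal and the inverse map are treated in the same way. So, for one choice of sign,
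$$\operatorname{Lip}(f)\ge\Phi^\pm(\Delta),\qquad\operatorname{Lip}(f^{-1})\ge\Psi^\pm(\Delta).\tag{5}$$

By Lemma 3, Lemma 6 applies with $e_i=1+g_i$, $e'_j=1+g'_j$, $M=L$, $Q=6$ and
$$A=\max\{2\operatorname{Lip}(f),L^2\},\qquad B=\max\{2\operatorname{Lip}(f^{-1}),L^2\}.$$
Comparing diameters shows that both Lipschitz constants are at least $1/4$. Thus $\Delta\le CL^4\operatorname{dist}(f)\le n^{0.8}$.

By (4) and (5), both Lipschitz constants are then at least $n^{0.1}$. So in fact $AB=4\operatorname{dist}(f)$, and $\Delta\le C\operatorname{dist}(f)$. Finally, (5) gives $\Lambda\le\max\{\Delta,\operatorname{dist}(f)\}\le C\operatorname{dist}(f)$. ∎

## 4. The upper bound: preparation

**Proposition 7.** There is an absolute constant $C$ with the following property. Fix $a,b>0$, and put
$$A=\lceil aK\rceil,\qquad B=\lceil bK\rceil,\qquad T=AB/50.$$
Whp, if $\Phi^+(T)\le A$ and $\Psi^+(T)\le B$, then some bijection $f:X\to Y$ has $\operatorname{Lip}(f)\le CA$ and $\operatorname{Lip}(f^{-1})\le CB$.

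*Proof that $c(X,Y)\le C\Lambda$ whp, given Proposition 7.* Put $t=\Lambda^+$ and $\phi=\Phi^+(t)$. Choose $a,b\in2^{\mathbb Z}$ with
$$\phi\le aK<2\phi,\qquad50t/\phi\le bK<100t/\phi.$$
By (2), Lemma 4 and monotonicity, $t/K^2$ and $\phi/K$ are tight in $(0,\infty)$. So, outside an event of arbitrarily small probability, $(a,b)$ lies in a fixed finite set. Proposition 7 therefore holds whp for this random pair.

Now $T\ge t$, so $\Phi^+(T)\le A$ and $\Psi^+(T)\le t/\phi\le B$. Also $AB=O(t)$. Thus $c(X,Y)\le C\Lambda^+$ whp. Reflecting $Y$ gives the same bound with $\Lambda^-$. ∎

It remains to prove Proposition 7. Fix $a,b$. How large $n$ must be may depend on them, but implied constants do not. Note that $K/L=o(\min\{A,B\})$ and $\max\{A,B\}=o(KL)$.

### 4.1 Terminology

Put
$$\sigma=K^{-0.999},\qquad R=\lceil K^{0.013}\rceil,\qquad D_1=K^{0.04},\qquad D=K^{0.1}.$$
A gap of length $g$ is called:

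- a *cut* if $g\ge1/10$ (the two ends of each side also count as cuts);
- *small* if $g<\sigma$;
- *tiny* if $g<K^{-1.001}$;
- *critical* if $g<K^{-2.02}$.

A *piece* is a nonempty interval of indices with a cut at each end. An *atom* is a minimal piece, and a *singleton* is an atom with one index. By Lemma 3(b), every atom has at most $L$ indices.

The *weight* of a set of small gaps is $\prod\sigma/g$ over its members. The weight of a piece is that of the set of small gaps inside it.

On each side, link small gaps at distance at most $D_1$, and call the connected components *clusters*. A cluster is *heavy* if its weight is at least $K^{1/2}$.

A bijection is *gentle* if it and its inverse are $(K/L)$-Lipschitz. By Lemma 3(a), the ratio of two gaps that are not small is at most $K/L$.

Finally, divide the indices of $X$ into consecutive *slots* of size $B$, and those of $Y$ into slots of size $A$. Number the slots from left to right.

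### 4.2 Typical properties

**Lemma 8.** Whp, on both sides:

- (a) Any $\ell$ consecutive indices include at least $0.8\ell-L$ singletons.
- (b) Any $KL$ consecutive gaps include at most $K^{0.002}$ small gaps and at most $4000$ tiny gaps.
- (c) Any $2D$ consecutive gaps include at most three small gaps. If they include three, the weight of these three is less than $K^{1/2}$.
- (d) A heavy cluster has one or two gaps. If it has two, its weight is at most $K^{1.05}$ and no other small gap is within distance $D$ of it.
- (e) Any $K^{1.2}$ consecutive gaps meet at most ten heavy clusters. No heavy cluster is within distance $K^{1.2}$ of an end.

*Proof.* An interior index is a singleton with probability $e^{-0.2}>0.81$. Chernoff's bound, applied to even and odd indices separately, gives (a). Part (b) follows from binomial tail bounds, since the two means are at most $LK^{0.001}$ and $LK^{-0.001}$.

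For $k\le3$ given gaps and $w\ge1$, the probability that all are small and have joint weight at least $w$ is at most
$$\sigma^k\operatorname{vol}\Big\{t\in[0,1]^k:\prod t_i\le1/w\Big\}=O\big(\sigma^k(1+\log w)^2/w\big).\tag{6}$$
So (c) fails with probability $O(nD^3\sigma^4+nD^2\sigma^3LK^{-1/2})=o(1)$. The expected number of pairs of small gaps within distance $D_1$ with weight at least $K^{1.05}$ is $O(nD_1\sigma^2LK^{-1.05})=O(LK^{-0.008})$. Together with (c), this gives (d).

Fix an interval of $K^{1.2}$ gaps. Consider the sets that meet it and consist of one gap, or of two gaps within distance $D_1$. By (6), the expected number of these sets that consist of small gaps and have weight at least $K^{1/2}$ is at most $K^{-0.29}$. Disjoint sets are independent, so eleven disjoint ones occur with probability at most $K^{-3.19}=o(1/n)$. This proves (e). ∎

**Cells.** Let $u$ be a gap of $X$ and $v$ a gap of $Y$. Let $N_0\ge1$ be the least integer such that gaps $u+N_0$ and $v+N_0$ are both cuts. Let $N\ge1$ be the least integer such that gaps $u+N$ and $v+N$ are both cuts and either the increasing or the decreasing bijection
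$$\{u+1,\dots,u+N\}\to\{v+1,\dots,v+N\}$$
is gentle. These two intervals, with that bijection, form the *cell* to the right of $(u,v)$. Cells to the left are defined symmetrically.

Finding the cell requires reading only the next $N$ gaps on each side. If no small gap is read in the first $N_0$ steps, then $N=N_0$.

**Lemma 9.** Whp, the following holds in both directions for all $u,v$ at distance more than $R$ from the ends. We have $N_0\le L$. If none of the next $R$ gaps on either side is tiny, then $N\le R$.

*Proof.* For given $u,v$, the first assertion fails with probability at most $e^{-\kappa L}$.

For the second, condition on the sets $P,P'\subset[R]$ of positions of small gaps after $u$ and $v$. By Lemma 8(c), we need only consider $|P|,|P'|\le3$. Call $k\le R$ *successful* if:

- gap $u+k$ of $X$ and gap $v+k$ of $Y$ are cuts;
- gap $v+k-p$ of $Y$ has length at most $K^{-0.002}$ for each $p\in P$ with $p<k$;
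- gap $u+k-p$ of $X$ has length at most $K^{-0.002}$ for each $p\in P'$ with $p<k$.

Suppose $k$ is successful and there are no tiny gaps. The decreasing bijection of size $k$ then pairs each small gap with another gap so that both lengths lie in $[K^{-1.001},K^{-0.002}]$. It is therefore gentle, and $N\le k$.

Discard the $O(1)$ values of $k$ for which one of the listed gaps is small. Each remaining value is successful with conditional probability at least $\kappa K^{-0.012}$. It shares a listed gap with only $O(1)$ other values, so there are $\kappa R$ independent trials. All fail with probability at most $\exp(-\kappa K^{0.001})$. Sum over $u,v$. ∎

**Sites.** Let $I$ be a piece with at most $D$ indices. A *site* for $I$ is a piece $J$ of the same size on the other side such that:

- under the increasing bijection, each small gap of $I$, of length $g$, corresponds to a gap of length in $[g/\sigma,2g/\sigma]$;
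- no other gap inside $J$ or within distance $D$ of $J$ is small.

The increasing bijection from $I$ to a site is gentle.

**Lemma 10.** Whp, the following holds for every piece $I$ with at most $D$ indices, where $w$ is its weight. Every interval of at least $L^2(w+D)$ indices on the other side contains a site for $I$. Every such interval of at least $L^2(w+KL)$ indices contains a site that begins in an odd slot.

*Proof.* Condition on the side containing $I$. By Lemma 8(c), we may assume $I$ has at most three small gaps. A site then has at most five prescribed gaps, counting its two end cuts.

Fix an interval of $\lceil100(w+D)\rceil$ indices. Each translate of the set of prescribed positions meets at most $20$ other translates. As in [1], choose greedily $\lceil w\rceil$ candidate locations whose prescribed positions are disjoint and whose $D$-neighborhoods lie in the interval.

The events that the prescribed gaps have the required lengths are independent, with a common probability in $[\kappa/w,1/w]$. Given one such event, the second condition on that candidate holds with probability $1-O(D\sigma)$. So the number $Z$ of sites among the candidates has $\mathbb EZ\ge\kappa$ and $\mathbb EZ^2\le6$. Hence $\mathbb P(Z>0)$ is at least a positive absolute constant.

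An interval of $L^2(w+D)$ indices contains $L$ independent trials of this kind. It has no site with probability at most $e^{-\kappa L}$, and a union bound applies.

For the last assertion, start with intervals of $\lceil100(w+KL)\rceil$ indices. At least a third of the locations in such an interval begin in odd slots, and we choose the candidates among these. ∎

**Critical gaps.** For a critical gap at position $p$, of length $g$, define its *reach*
$$d=\min\{T,\ L^2/(Kg)\}\in[K^{1.02},T]$$
and its *window* $[p-4d,p+4d]$. Its *partner* is the shortest gap on the other side within distance $d$ of $p$. Critical gaps and their partners are called *anchors*. A partner is assigned the reach of its critical gap.

**Lemma 11.** Whp:

- (a) The windows of all critical gaps, from both sides together, are disjoint and contained in $[1,n]$.
- (b) On its own side, an anchor of reach $d$ has no other small gap within distance $L$, no other tiny gap within distance $Ld/K$, and no other gap shorter than $K^{-1.2}$ within distance $10D$.
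- (c) Every partner is tiny. If $\Phi^+(T)\le A$ and $\Psi^+(T)\le B$, then each critical gap and its partner, written as gap $i$ of $X$ and gap $j$ of $Y$, satisfy $g'_j\le Ag_i$ and $g_i\le Bg'_j$.

*Proof.* The expected number of critical gaps is at most $2K^{0.98}$. The expected sum of their reaches is at most
$$2n\int_0^1\min\{T,L^2/(Kg)\}\,dg\le K^2L^3 .$$
Charge a pair of intersecting windows to the one with larger reach. The expected number of such pairs is then $O(K^2L^3\cdot K^{-2.02})=o(1)$. The expected number of windows crossing an end is $O(K^2L^3/n)=o(1)$. This proves (a).

The neighbors of a given gap are independent of it. Given also the position and length of its partner, every other gap on the partner's side stochastically dominates $\operatorname{Exp}(1)$. So the expected number of violations of (b) is
$$O\big(K^{0.98}L\sigma+KL^4K^{-1.001}+K^{0.98}DK^{-1.2}\big)=o(1).$$

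For (c), suppose by symmetry that $i$ is the critical gap. By Lemma 3(b), $g'_j\le L/d$, so $j$ is tiny. If $d<T$, this gives $g'_j\le(K/L)g_i\le Ag_i$. If $d=T$, the hypothesis $\Phi^+(T)\le A$ gives $g'_j\le Ag_i$. Finally, $j$ is not critical by (a), so $g_i<g'_j$. ∎

## 5. The construction

Assume the conclusions of Lemmas 3 and 8–11, and the hypothesis of Proposition 7. We match the indices in four stages. Only the first stage needs Lipschitz constants as large as $A$ and $B$ for its short gaps; the others have room to spare.

### 5.1 Weaves

A *weave* consists of $X$-tracks numbered $0,\dots,m$ and $Y$-tracks numbered $0,\dots,m'$. The two tracks numbered $0$ start as pieces matched to each other, called the *cores*. Every other track starts empty, at a chosen cut.

Process the labels $(r,s)\in\{0,\dots,m\}\times\{0,\dots,m'\}$ in lexicographic order. For each label, take the cell to the left of the current left ends of $X$-track $r$ and $Y$-track $s$. Append its two pieces to these tracks. Then do the same on the right.

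Reading outwards in either direction, $X$-track $r$ carries the labels $(r,0),(r,1),\dots$, and $Y$-track $s$ carries $(0,s),(1,s),\dots$.

Finally, choose a set $S$ of labels that contains $(0,0)$ and is downward closed in the coordinatewise order. Retain only the cores and the cells with labels in $S$. The retained part of each track is an interval, possibly empty, and:

> **(W)** Adjacent pieces of a track are matched into the same track or into consecutively numbered tracks.

### 5.2 Stage 1: critical gaps

Take a critical gap of reach $d$ and its partner. Write them as gap $i$ of $X$ and gap $j$ of $Y$. Extend outwards from $(i,j)$ to the first simultaneous cuts on the left and on the right. Match the resulting two cores increasingly. By Lemmas 9 and 11, this map is $A$-Lipschitz and its inverse is $B$-Lipschitz.

If $i=j$, we do nothing more, and regard each core as a track. Otherwise assume $i<j$. The case $i>j$ is obtained by exchanging $(X,A)$ with $(Y,B)$.

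**Placing the tracks.** Call a slot *clean* if it is even and contains no tiny gap. Its *post* is the first gap of length at least $1$ after its midpoint. This is within distance $L$ of the midpoint. By Lemma 8(b), any $10^4$ consecutive slots include a clean one.

Put $p_0=i$ and $q_0=j$. Let $p_1<\dots<p_m$ be the posts of $X$ in $[i+B,i+3d]$. Let $q_1>\dots>q_{m'}$ be the posts of $Y$ in $[j-3d,j-A]$. Then
$$B\le p_{r+1}-p_r=O(B),\qquad A\le q_s-q_{s+1}=O(A).\tag{7}$$
Also $p_m\ge i+3d-O(B)$, $q_{m'}\le j-3d+O(A)$, $m+1\le2d/B$ and $m'+1\le2d/A$. Build a weave from the cores and these posts.

**Claim 12.** Whp, in all these weaves, every cell exists, every $X$-track $r$ stays within distance $6d/A$ of $p_r$, and every $Y$-track $s$ stays within distance $6d/B$ of $q_s$.

*Proof.* Call these neighborhoods *zones*. Since $d\le AB/50$, their radii are less than $B/8$ and $A/8$ respectively. They are also less than $Ld/(2K)$. So the zones are disjoint and lie in their windows. They contain no tiny gaps other than the anchors.

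Condition on the positions and lengths of all gaps that are tiny or have length at least $1$. Whp this information determines the anchors, posts and zones, and shows that they have the properties just listed. The remaining gaps are independent exponentials conditioned to lie in $[K^{-1.001},1)$. Consequently, each gap in a zone, other than an anchor, is a cut with conditional probability at least $0.8$. It is small with conditional probability at most $2\sigma$.

Run the construction, reading each gap only when it is needed. Stop if a search takes more than $R$ steps. Stop also if the cells in one direction of a track have total size exceeding $5d/A$ for an $X$-track, or $5d/B$ for a $Y$-track. Since $R=o(d/K)$, until we stop every search reads previously unread gaps inside the zones.

Given the past, the value $\min\{N_0,R\}$ for each cell is thus dominated by a geometric variable with success probability $0.64$. Its mean is less than $2$. The conditional probability of reading a small gap by that time is at most $8\sigma$.

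One direction of an $X$-track has at most $2d/A\le B$ cells. By Chernoff's bound, except with probability $\exp(-K^{0.001})$, their values $\min\{N_0,R\}$ sum to at most $4d/A$, and at most $K^{0.002}$ of them encounter a small gap. Their total size is then at most
$$4d/A+RK^{0.002}\le5d/A .$$
The same argument applies to $Y$-tracks. By a union bound, whp we never stop because of total size. By Lemma 9, whp we never stop because of a long search. ∎

**Choosing $S$.** We choose $S$ so that every track ends where it can rejoin the monotone matching of the unused indices.

For a downward closed $S$, let $\alpha_r$ be the number of $X$-indices at most $p_r$ that lie neither in the core nor in a retained cell of this weave. Define $\beta_s$ in the same way using $Y$ and $q_s$. Then $\alpha_r$ is nondecreasing in $r$, and $\beta_s$ is nonincreasing in $s$.

**Claim 13.** There is a downward closed $S\ni(0,0)$ such that $(r,s)\in S$ if and only if $\alpha_r<\beta_s$.

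*Proof.* Adding a label $(r',s')$ leaves $\beta_s-\alpha_r$ unchanged in each of the following cases:

- If $r'<r$ and $s'>s$, both numbers fall by the total size of the two cells.
- If $r'>r$ and $s'<s$, neither number changes.
- If $(r',s')=(r,s)$, both numbers fall by the size of the left cell.

Start with $S=\varnothing$, when $\beta_0-\alpha_0=j-i>0$. As long as some minimal label $(r,s)$ outside $S$ has $\alpha_r<\beta_s$, add it.

At the end, every minimal label outside $S$ has $\alpha_r\ge\beta_s$. If $(r,s)$ is maximal in $S$, all labels added after it are incomparable with it, so $\alpha_r<\beta_s$ still holds. Monotonicity of $\alpha$ and $\beta$ extends these two statements to all labels. ∎

Retain this $S$. We have $\beta_{m'}\le q_{m'}<i-B\le\alpha_0$. The two sides have equally many unused indices, so counting from the right similarly gives $\alpha_m>\beta_0$. Hence $S$ contains no label with $r=m$ or $s=m'$.

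It follows that if $(r,s)$ is the outermost retained label of $X$-track $r$, then $\beta_{s+1}\le\alpha_r<\beta_s$. By (7), $\beta_s-\alpha_r=O(A)$. If it is the outermost retained label of $Y$-track $s$, then $\alpha_r<\beta_s\le\alpha_{r+1}$, so $\beta_s-\alpha_r=O(B)$.

**Ranks, offsets and levels.** Carry out this construction in every window. Call the indices that are still unused *free*. This term will always refer to the end of Stage 1.

The *rank* $\rho_X(u)$ of any index $u$ is the number of free $X$-indices at most $u$. Define $\rho_Y$ likewise. If $u$ is matched to $v$, the *offset* of either index is $|\rho_X(u)-\rho_Y(v)|$.

Each window uses equally many indices on the two sides. So the ranks on the tracks of one weave are the numbers $\alpha_r,\beta_s$ minus a common constant. From (W), (7) and the bounds above, we obtain:

> **(P1)** Consecutive indices in a Stage 1 $X$-track have images at distance $O(A)$. The two end indices of the track have offset $O(A)$. The same holds for $Y$-tracks and preimages, with $B$ in place of $A$.

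This includes the case $i=j$, where the offset is zero.

The $X$-tracks have at most $B/4$ indices each, and their starting gaps are at least $B$ apart. So any $\ell$ consecutive $X$-indices include at least $\ell/2-B$ free ones. The same holds in $Y$ with $A$. Therefore
$$|u-u'|\le2|\rho_X(u)-\rho_X(u')|+2B,\qquad|v-v'|\le2|\rho_Y(v)-\rho_Y(v')|+2A.\tag{8}$$

Put $G=\lceil K/L\rceil$. Partition the ranks of the free indices into consecutive intervals of size between $G$ and $2G$. This divides the free indices into *blocks* $X_k$ and $Y_k$ with $|X_k|=|Y_k|$. We call $k$ the *level* of their elements. Each block is a union of at most two intervals of indices. By (8), it spans at most $KL$ indices.

### 5.3 Stage 2: the remaining heavy clusters

Call a heavy cluster *live* if it contains no anchor.

Every heavy cluster contains a gap of length at most $\sigma K^{-1/4}<K^{-1.2}$. For a live cluster, this gap lies outside all clean slots. By Lemma 11(b), it is also at distance more than $\max\{Ld/K,10D\}$ from each anchor of reach $d$ on its side. So all indices within distance $2D$ of a live cluster are free.

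The *core* of a live cluster is the smallest piece having its gaps inside. It has at most $D$ indices and contains no other small gap. Put $z=K^{0.03}$ if the cluster has one gap, and $z=K^{0.06}$ if it has two.

A single noncritical gap has weight at most $K^{1.021}$. With Lemma 8(d), this shows that in both cases the weight satisfies $w\le zK^{0.991}$. Set
$$H=zK^{0.995},\qquad\text{so that}\qquad L^2(w+KL)\le H\le K^{1.055}.$$
By the definition of clusters and Lemma 8(d), the $2z$-neighborhoods of the cores are disjoint. They contain no small gaps outside the cores.

**Choosing sites.** Treat the live clusters one at a time. Suppose the core $I$ lies in $X$; the other case is symmetric. Let $v$ be the free $Y$-index with the same rank as the first index of $I$. By Lemma 8(e) and (8), $v$ is at distance more than $K^{1.1}$ from the ends.

Within distance $K^{1.1}$ of $v$ there are only $O(1)$ of each of the following:

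- Heavy clusters, by Lemma 8(e).
- Anchors. All but two of the windows meeting this interval lie inside it, and each critical gap belongs to a heavy cluster.
- Sites chosen earlier. By the choice below and (8), their clusters are within distance $O(K^{1.1})$ of $I$.

So there is an interval of $\lceil H\rceil$ indices, within distance $O(H)$ of $v$, at distance at least $H$ from all these objects. By Lemma 10, it contains a site $J$ for $I$ that begins in an odd slot. Match $I$ to $J$ increasingly.

Stage 1 tracks lie either near anchors or near the midpoints of even slots. Hence the $2z$-neighborhood of $J$ is free. It is disjoint from the neighborhoods of the other cores and sites, and has no small gap outside $J$.

**Adding weaves.** After all sites have been chosen, treat the matched pairs one at a time. Suppose the $X$-piece begins at level $k$ and the $Y$-piece at level $l$. Assume $k\le l$; otherwise exchange the sides. Then $m=l-k=O(H/G)$, so $(m+1)L\le z$.

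Use the two pieces as the cores of a weave. For $1\le r,s\le m$, start $X$-track $r$ at a cut in $X_{k+r}$, and $Y$-track $s$ at a cut in $Y_{l-s}$. Choose each cut so that its $2z$-neighborhood lies in its block, contains no small gap, and avoids all other neighborhoods chosen in this stage.

Such cuts exist. By Lemma 8(e) and (8), only $O(1)$ Stage 2 weaves involve any given level. Each block contains at most $K^{0.002}$ small gaps. Removing these obstacles from a block leaves an interval of at least $K^{0.99}$ indices, and we take a cut near its middle.

There are no small gaps to read, so by Lemma 9 every cell has size $N=N_0\le L$. Each track therefore grows by at most $z$ in each direction.

Retain $S=\{(r,s):r+s\le m\}$. The outermost retained cells of every track have $k+r=l-s$. Together with (W), this gives:

> **(P2)** Consecutive indices in a Stage 2 track are matched to indices whose levels differ by $O(1)$. The two end indices of the track have offset $O(G)$.

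Each of these weaves matches at most $D+2L(m+1)^2\le K^{0.13}$ pairs of indices.

### 5.4 Stage 3: the remaining small gaps

Every unused atom now has weight less than $K^{1/2}$. Indeed, its small gaps belong to a single cluster. If that cluster is heavy, it is not live, so it contains an anchor, which has been used. Its other gap has length at least $K^{-1.2}$ by Lemma 11(b).

Treat the unused atoms that contain small gaps one at a time, on both sides. Match each one increasingly to an unused site in the opposite block whose level is that of the atom's first index.

This is always possible. A block meets $O(1)$ Stage 2 tracks and $O(K^{0.002})$ Stage 3 pieces, each of size $O(D)$. So it always contains an unused interval of $K^{0.6}$ indices, and Lemma 10 applies.

Stages 2 and 3 together use at most $K^{0.2}$ indices of each block.

### 5.5 Stage 4: everything else

The unused indices form atoms without small gaps. Write $h=|X_k|=|Y_k|$. By Lemma 8(a), the non-singleton atoms beginning in $X_k$ have at most $0.2h+3L$ indices in total. The block $Y_k$ has at least $0.8h-2L-K^{0.2}$ unused singletons.

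Map the unused non-singleton atoms beginning in $X_k$, one at a time, into unused singletons of $Y_k$ as follows. At every step at least $h/2$ singletons remain, within a span of $KL$ indices. So some $L$ of them lie within a span of $3L^3$ indices. Map the atom injectively into these. By Lemma 3(b), each gap of the atom is expanded by a factor at most $6L^3/\sigma\le K/L$.

Do this for every $k$, and also with the two sides exchanged.

Only singletons now remain. There are equally many on the two sides, and at least $G/2$ in each block. Match them in increasing order.

To bound the change of level, compare the numbers of remaining indices of level at most $k$ on the two sides. They differ by at most the number of previously matched free pairs with exactly one member of level at most $k$. This number is $O(K^{0.13}+L)<G/2$. So the final increasing matching changes levels by at most one. Hence:

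> **(P3)** Every index matched in Stage 3 or Stage 4 has offset $O(G)$.

### 5.6 The Lipschitz bounds

We have defined a bijection $f(x_u)=y_{\pi(u)}$. Consider consecutive indices $u,u+1$ of $X$.

If they lie in one matched piece, or in one Stage 4 atom, their gap is expanded by a factor at most $A$.

Otherwise their gap is a cut, and has length at least $1/10$. We claim that $|\pi(u+1)-\pi(u)|=O(A)$. There are three cases.

- Both indices lie in the same Stage 1 track. Then the claim is (P1).
- Both lie in the same Stage 2 track. Then it follows from (P2), (8) and $G\le A$.
- They do not lie in a common track. Then each is an end of a track or was matched in Stage 3 or 4. By (P1)–(P3), both have offset $O(A)$. Their ranks differ by at most one, so the ranks of their images differ by $O(A)$. Now apply (8).

By Lemma 3(b), $|f(x_{u+1})-f(x_u)|=O(A)$ in all three cases. Thus $\operatorname{Lip}(f)=O(A)$. The same argument with the sides exchanged gives $\operatorname{Lip}(f^{-1})=O(B)$.

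This proves Proposition 7 and completes the proof of Theorem 1. ∎
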